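# D'Alembert's paradox up to the speed of sound in the bimodal cubic-quintic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lump of one mode moving through a liquid of another, for two planar cubic-quintic nonlinear Schrödinger equations with repulsive coupling $\gamma$. Dragless motion had been observed numerically at small velocities. We prove that it exists at every subsonic velocity and, for $\gamma\ge1/7$, at no other. We also construct orbitally stable dragless solutions with velocities arbitrarily close to that of sound. For $\gamma\geq2$, their velocities are dense in the whole subsonic range.

## I. Introduction

A field governed by a nonlinear Schrödinger equation (NLSE) can flow past an obstacle without friction if it is slow enough [1]. With focusing cubic and defocusing quintic terms, the field also acquires the fixed bulk density and the surface tension of a liquid [2]. One may then ask how fast a body can cross this liquid without drag.

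Feijoo, Ordóñez, Paredes and Michinel [3] took the body to be a second mode:
$$
\begin{aligned}
-i\partial_z\psi_1&=\nabla^2\psi_1+(|\psi_1|^2-|\psi_1|^4-\gamma|\psi_2|^2)\psi_1,\\
-i\partial_z\psi_2&=\nabla^2\psi_2+(|\psi_2|^2-|\psi_2|^4-\gamma|\psi_1|^2)\psi_2,
\end{aligned}\tag{1}
$$
with $\nabla^2=\partial_x^2+\partial_y^2$ and $\gamma>0$. The background $\psi_2$ has density $\sigma_0=3/4$ and propagation constant $\beta_{cr}=3/16$. They computed lumps of $\psi_1$ that travel steadily at small velocities, a form of D'Alembert's paradox. The fastest one shown has $|U|=0.17$, for $\gamma=1$ and norm about 355. The speed of sound of the liquid is much larger:
$$c=\sqrt3/2\approx0.87 .$$

For a single mode on a background, stable traveling waves were constructed in [4]. Existence at every subsonic speed for the planar Gross–Pitaevskii equation was settled recently [5]. Sonic and supersonic waves were excluded in [6, 7], and [7] also covers a cubic impurity–condensate system. That system has been treated in one dimension [8], and in higher dimensions under a strict subadditivity condition on the minimal energy [9]. Moving bubbles in binary condensates have been simulated [10], and a resting impurity in a planar condensate is known to self-trap above a threshold [11]. For the related planar Zakharov system, traveling waves of small speed were constructed in [12]. We know of no earlier determination of the range of velocities for (1).

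We call *dragless* a solution
$$\psi_1=e^{i\beta_Uz}\phi_1(x,y-Uz),\qquad \psi_2=e^{i\beta_{cr}z}\phi_2(x,y-Uz)$$
with $0\ne\phi_1\in H^1$, $\nabla\phi_2\in L^2$ and $|\phi_2|^2-\sigma_0\in L^2$. Write
$$\phi_1=e^{iUy/2}A,\quad \phi_2=v,\quad \rho=|A|^2,\quad\sigma=|v|^2=\sigma_0+n,\quad \lambda=\beta_U-\tfrac14U^2+\gamma\sigma_0 .$$
With $W(\sigma)=\sigma n^2/3=n^2/4+n^3/3$, the system becomes
$$-\nabla^2A+\lambda A=(\rho-\rho^2-\gamma n)A,\tag{2}$$
$$\nabla^2v-iU\partial_yv=(W'(\sigma)+\gamma\rho)\,v.\tag{3}$$
Our main result is that, for $\gamma\ge1/7$, **dragless solutions with velocity $U$ exist if and only if $|U|<c$**. This includes the couplings $\gamma=1,2$ used in [3].

Throughout, $\|\cdot\|$ is the $L^2$ norm and a hat is the unitary Fourier transform. The norm of the lump is $N(A)=\|A\|^2$, and $T(A)=\|\nabla A\|^2$. Constants may depend on $\gamma$ and $U$.

Section II computes the response of the liquid and introduces a critical norm that depends on the velocity. Section III constructs dragless solutions at all subsonic velocities, and section IV excludes the remaining ones. Section V proves stability. Section VI summarizes the results and their limits.

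## II. Response of the fluid

We need linear coordinates for the fluid that do not require $v$ to be free of zeros. As in [13], we separate a smooth phase from an $H^1$ remainder.

Let $X$ be the Hilbert space of real pairs $w=(a,h)$, with $h$ defined modulo constants and $\|w\|_X^2=\|a\|_{H^1}^2+\|\nabla h\|^2$. Fix a smooth, real, radial, compactly supported Fourier cutoff $\chi$, equal to 1 near $k=0$. Put
$$\theta=\chi(D)h,\qquad b=h-\theta,\qquad\zeta=a+ib,\qquad v[w]=\sqrt{\sigma_0}\,e^{i\theta}(1+\zeta).$$
Then $\|b\|_{H^1}+\|\nabla\theta\|_{H^s}\le C_s\|w\|_X$ for every $s$, and $n[w]=\sigma_0(2a+|\zeta|^2)$. The energy and momentum of the fluid are continuous polynomials on $X$:
$$E_2=\int\big[\sigma_0|\nabla\zeta+i(1+\zeta)\nabla\theta|^2+W\big],$$
$$P_2=\int\big[{\rm Im}(\bar v\partial_yv)-\sigma_0\partial_yh\big]=\int\big[n\,\partial_y\theta+2\sigma_0a\,\partial_yb\big].$$
A variation $(\alpha,\xi)\in H^1\times H^1$ of $w$ produces
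$$dv=\sqrt{\sigma_0}\,e^{i\theta}\big[\alpha-b\,\chi(D)\xi+i(\xi+a\,\chi(D)\xi)\big],\qquad dP_2=2\,{\rm Im}\int\overline{dv}\,\partial_yv .\tag{4}$$
For small $w$, the map $(\alpha,\xi)\mapsto dv$ is an isomorphism onto complex $H^1$, with uniformly bounded inverse. Set $S_U=E_2-UP_2$. Small critical points of $S_U+\gamma\int\rho\, n$ therefore solve (3).

For $|U|<c$, define
$$M=\frac{|U|}c,\quad\delta=\sqrt{1-M^2},\quad m(k)=\frac1{1-M^2k_y^2/|k|^2},\quad\tilde m(k)=\frac1{m^{-1}+4|k|^2/3}.$$
We also write $g=\nabla\partial_y(\nabla^2)^{-1}n$.

**Lemma 1.** *Let $U$ range over a compact subset of $(-c,c)$, and let $\|\rho\|$ be small. Then $S_U+\gamma\int\rho\,n$ is uniformly convex on a fixed ball about $0\in X$. It has a unique critical point $w_U(\rho)=O(\|\rho\|)$ there. This point depends smoothly on $(U,\rho)$ and is weakly sequentially continuous in $\rho$. The critical value satisfies $\Phi_U'(\rho)=\gamma n$, and*
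$$
\begin{gathered}
\hat n=-2\gamma\tilde m\hat\rho+O_{L^2}(\|\rho\|^2),\qquad
\Phi_U(\rho)=-\gamma^2\int\tilde m|\hat\rho|^2+O(\|\rho\|^3),\\
P_2=\tfrac23U\|g\|^2+O(\|\rho\|^3).
\end{gathered}\tag{5}
$$
*Moreover $\|n\|_\infty\le C\|\rho\|$, and $v=\sqrt\sigma e^{i\vartheta}$ with $\nabla\vartheta\in L^2$ and $P_2=\int n\,\partial_y\vartheta$.*

*Proof.* The quadratic part of $S_U$ is
$$\sigma_0\int\big(|\nabla a|^2+\sigma_0a^2+|\nabla h|^2-2Ua\,\partial_yh\big).$$
It is coercive because $U^2<\sigma_0=c^2$. The Hessian of the remaining terms is $O(\|w\|_X+\|\rho\|)$. This gives convexity, and the implicit function theorem gives $w_U(\rho)$. The linearized equations are $\nabla^2h=U\partial_ya$ and $2\sigma_0\hat a=-2\gamma\tilde m\hat\rho$, which yield (5).

Suppose $\rho_j\rightharpoonup\rho$ and $w_U(\rho_j)\rightharpoonup w$. Then $\zeta_j$ and $\nabla\theta_j$ converge in $L^q_{loc}$ for all finite $q$. Test the equation against a smooth compactly supported variation. Each term contains at most one factor $\rho_j$ or $\nabla\zeta_j$, multiplied by a rapidly decaying function, so we may pass to the limit. Uniqueness gives $w=w_U(\rho)$.

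On a disc of radius 2 centred at any $\mathbf x_0$, the function $v-\sqrt{\sigma_0}e^{i\theta(\mathbf x_0)}$ is $O(\|\rho\|)$ in $H^1$. The right side of (3) is $O(\|\rho\|)$ in $L^{3/2}$ there. The interior $W^{2,3/2}$ estimate gives $\|\zeta\|_\infty\le C\|\rho\|$. Take $\vartheta=\theta+\arg(1+\zeta)$. Then
$$P_2-\int n\,\partial_y\vartheta=\sigma_0\int\partial_y\big(\arg(1+\zeta)-b\big)=0,$$
since $\arg(1+\zeta)-b\in W^{1,1}$. ∎

For a wide lump, $\tilde m\approx m$. The fluid then adds an attraction that grows with the velocity. This leads us to define
$$Q_U(A)=\int\big(\tfrac12+\gamma^2m\big)|\hat\rho|^2,\qquad N_*(U)=\inf_{0\ne A\in H^1}\frac{N(A)T(A)}{Q_U(A)}.\tag{6}$$
Such quotients are familiar from the Davey–Stewartson equation [14]. The quotient is invariant under dilations and multiplication by constants, and replacing $A$ by $|A|$ does not increase it.

We use Weinstein's sharp inequality [15],
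$$\|f\|_4^2\le K\|f\|\,\|\nabla f\|,\qquad K=\sqrt{2/N_T}.\tag{7}$$
Equality holds for the radial Townes soliton, whose norm is $N_T\approx11.7$. A Gaussian trial function shows that $N_T\le4\pi$. We also need the angular means
$$\langle m\rangle=\frac1\delta,\qquad\langle m^2\rangle=\frac{1+\delta^2}{2\delta^3},$$
and we put $\Lambda=1+2\gamma^2/\delta$.

**Lemma 2.** *On $[0,c)$, the function $N_*$ decreases continuously and strictly from $N_0=N_T/(1+2\gamma^2)$ to $0$, and $N_*\le N_T/\Lambda$. For $U\neq0$, every minimizing sequence of (6) satisfies*
$$\frac{\int(k_y^2/|k|^2)\,m^2|\hat\rho|^2}{\int m^2|\hat\rho|^2}\ge\frac1{1+\delta}-o(1).\tag{8}$$

*Proof.* The Townes profile gives the upper bound, which tends to 0 as $U\to c$. Inequality (7) gives $N_*>0$ and $N_*(0)=N_0$. Continuity follows from the uniform continuity of $m$ in $U$ on compact subsonic intervals.

Along a minimizing sequence, the upper bound and (7) give $Q_U\ge(\Lambda/2-o(1))\|\rho\|^2$. Equivalently,
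$$\int m|\hat\rho|^2\ge(\delta^{-1}-o(1))\|\rho\|^2.\tag{9}$$
Since $M^2(k_y^2/|k|^2)m=m-1$, the left side of (8) times $M^2$ equals $1-\int m|\hat\rho|^2/\int m^2|\hat\rho|^2$. By Cauchy–Schwarz and (9), this is at least $1-\delta-o(1)$, proving (8).

Finally, $M'>M>0$ implies $m'-m\ge(M'^2/M^2-1)(m-1)$. Together with (9), this makes the decrease strict. ∎

## III. D'Alembert's paradox

We can now find dragless motion at any prescribed subsonic velocity.

**Theorem 1.** *Let $\gamma>0$ and $|U|<c$. For every sufficiently small $\lambda>0$ there is a dragless solution with velocity $U$ and $\beta_U=U^2/4-3\gamma/4+\lambda$. Its component $\phi_2$ has no zeros, and $\int|\phi_1|^2\to N_*(U)$ as $\lambda\to0$.*

*Proof.* By Lemma 1, it suffices to find a small nonzero real critical point of
$$I(A)=T(A)+\lambda N(A)+\int\big(-\tfrac12\rho^2+\tfrac13\rho^3\big)+\Phi_U(\rho).$$
Put $\mu=\sqrt\lambda$ and $A(\mathbf x)=\mu B(\mu\mathbf x)$. Then $N(A)=N(B)$ and $\|\rho\|=\mu\|B^2\|$, so
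$$\mu^{-2}I=\|B\|_{H^1}^2-Q^\mu(B)+\mathcal R_\mu(B).$$
Here $Q^\mu\le Q_U$ is obtained from $Q_U$ by replacing $m(k)$ with $\tilde m(\mu k)$. By (5), on bounded sets,
$$|\mathcal R_\mu|\le C\mu\|B\|_{H^1}^6,\qquad\|\mathcal R_\mu'\|\le C\mu\|B\|_{H^1}^5.$$
Multiply $\mathcal R_\mu$ by a smooth cutoff in $\|B\|_{H^1}^2$, equal to 1 up to $2N_*+1$ and to 0 beyond $2N_*+2$. Call the resulting functional $J$.

Uniformly in small $\mu$, we have $J\ge\frac12\|B\|_{H^1}^2$ near the origin. Also, $J\to-\infty$ along rays. Take a near-minimizer $B_0$ of (6), dilated so that $T(B_0)=N(B_0)$. By dominated convergence $Q^\mu(B_0)\to Q_U(B_0)$, so
$$\max_tJ(tB_0)\le \frac{N(B_0)T(B_0)}{Q_U(B_0)}+o(1)\qquad(\mu\to0).$$
The mountain pass theorem [16] therefore gives a sequence with
$$J'(B_j)\to0,\qquad J(B_j)\to d_\mu,\qquad 0<c_1\le d_\mu\le N_*+o(1).$$
We have
$$J-\tfrac14J'B=\tfrac12\|B\|_{H^1}^2+O(\mu),\qquad J-\tfrac12J'B=Q^\mu(B)+O(\mu).$$
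The first identity gives $\limsup_j\|B_j\|_{H^1}^2\le2N_*+o(1)$, so the cutoff is inactive. The second shows that $B_j$ does not tend to zero in $L^4$.

By Lions' lemma [17], a bounded $H^1$ sequence with this property has, after translations, a nonzero weak subsequential limit $B$. The weak continuity in Lemma 1 shows that $J'(B)=0$. This is the required solution.

To find its norm, put $\Sigma=T(B)+N(B)$, so that $0<\Sigma\le2N_*+o(1)$. From $J'(B)B=0$ and (6),
$$(1-C\mu)\Sigma\le2Q_U(B)\le\frac{\Sigma^2-(T(B)-N(B))^2}{2N_*}.$$
Hence $\Sigma\to2N_*$ and $T(B)-N(B)\to0$. Thus $N(B)\to N_*$. ∎

At the end of section IV we check that these solutions satisfy the boundary conditions of [3], namely $\phi_1\to0$ and $\phi_2\to\sqrt3/2$.

## IV. Limiting velocity

The next result places no restriction on the norm, the propagation constant or the presence of vortices.

**Theorem 2.** *For $\gamma\ge1/7$, there is no dragless solution with $|U|\ge c$.*

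The Fourier argument below is due to Gravejat [6] and Mariş [7]. The new difficulty is the negative pressure of the self-focusing lump.

*Proof.* Any dragless solution is uniformly bounded in $H^1$ on unit discs. By elliptic bootstrapping, it is smooth and bounded together with all its derivatives. Define
$$G_{ij}={\rm Re}\,(\partial_i\bar A\,\partial_jA+\partial_i\bar v\,\partial_jv),\qquad T_x=\int G_{xx},\qquad T_y=\int G_{yy},$$
and the pressure $q(s)=\frac23s^3-\frac12s^2$.

If $i\partial_z\psi+\nabla^2\psi=V\psi$ with $V$ real, the local conservation laws give
$$\partial_z^2|\psi|^2=-\nabla^4|\psi|^2+4\partial_i\partial_j{\rm Re}(\partial_i\bar\psi\,\partial_j\psi)+2\nabla\cdot(|\psi|^2\nabla V).$$
Apply this to the stationary field $A$ and to $v(x,y-Uz)$, and add the results. The last terms combine into $2\nabla^2[q(\rho)+q(\sigma)+\gamma\rho\sigma]$. Since $q(\sigma)=\frac12c^2n+\frac23n^2(\sigma+\sigma_0)$, we obtain
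$$\Big(|k|^2+c^2-U^2\frac{k_y^2}{|k|^2}\Big)\hat n=-|k|^2\hat\rho-4\frac{k_ik_j}{|k|^2}\hat G_{ij}-2\hat\Pi,\tag{10}$$
where
$$\Pi=q(\rho)+\gamma\rho\sigma+\tfrac23n^2(\sigma+\sigma_0).$$
The functions $\rho$, $G_{ij}$ and $\Pi$ are integrable, so their transforms are continuous.

Suppose $|U|\ge c$, and let $e$ be a unit vector with $e_y^2=c^2/U^2$. Consider the cusp in which the angle between $k$ and $e$ is at most $|k|^2$. There the bracket in (10) is $O(|k|^2)$, and $|k|^{-4}$ is not integrable near the origin. Since $\hat n\in L^2$, the right side of (10) must tend to zero as $k\to0$ in the cusp. Averaging over the two signs of $e_x$ gives
$$2e_x^2T_x+2e_y^2T_y+\int\Pi=0.\tag{11}$$

Now let $\mathcal V=\lambda\rho-\frac12\rho^2+\frac13\rho^3+\gamma\rho n+W$. Multiplying (2) by $\partial_y\bar A$ and (3) by $\partial_y\bar v$, and taking real parts, gives
$$2\partial_xG_{xy}+\partial_y(G_{yy}-G_{xx}-\mathcal V)=0.$$
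Both differentiated quantities are integrable, so their integrals vanish, as one sees by letting $k\to0$ in Fourier space. Testing (2) with $\bar A$ gives a second expression for $\int\mathcal V$. Thus
$$\int\mathcal V=T_y-T_x,\qquad\int\mathcal V=\int(W-q(\rho))-T(A).\tag{12}$$
Substitution in (11) yields
$$L:=\int\big[|\nabla v|^2+\gamma\rho\sigma+n^2(\sigma+\tfrac12)\big]=2e_x^2\int\mathcal V.\tag{13}$$
On the other hand, adding the two identities (12) gives
$$2\int\mathcal V\le\int\big[|\nabla v|^2+W-q(\rho)\big].$$
For $\gamma\ge1/7$, we have pointwise
$$\gamma\rho\sigma+\tfrac12n^2+q(\rho)\ \ge\ \tfrac17\rho\sigma+\tfrac12n^2+q(\rho)\ \ge\ \rho\big(\tfrac3{28}-\tfrac{25}{49}\rho+\tfrac23\rho^2\big)\ \ge\ 0.$$
The second step minimizes over $n$, and the last quadratic has negative discriminant. Since also $W\le\sigma n^2$, it follows that $2\int\mathcal V\le L$.

By (13), $L\le e_x^2L$ with $e_x^2<1$. Hence $L=0$. This forces $n=0$ and then $\rho=0$, a contradiction. ∎

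Equation (10) also gives the behaviour at infinity of the solutions of Theorem 1. For $|U|<c$, Mikhlin's multiplier theorem applied to (10) gives $n\in L^{3/2}$. The continuity equation reads
$$\sigma_0\nabla^2\vartheta=\tfrac12U\partial_yn-\nabla\cdot(n\nabla\vartheta).$$
Since $\nabla\vartheta$ is bounded, Riesz transforms give $\nabla\vartheta\in L^{3/2}$. Hence $\vartheta-\vartheta_\infty\in L^6$ for some constant $\vartheta_\infty$. The functions $A$, $n$ and $\vartheta-\vartheta_\infty$ are Lipschitz and have an integrable power, so they tend to zero. After a constant phase rotation, $\phi_2\to\sqrt3/2$.

## V. Stability

We now ask whether a perturbed lump keeps its velocity. Write $\psi_1=e^{-i\gamma\sigma_0z}u$ and $\psi_2=e^{i\beta_{cr}z}v[w]$, with $\rho=|u|^2$. The conserved quantities are $N(u)$ and
$$E=T(u)+\int\big(-\tfrac12\rho^2+\tfrac13\rho^3+\gamma\rho n\big)+E_2,\qquad P=P_1+P_2,$$
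where $P_1={\rm Im}\int\bar u\,\partial_yu$. The mean velocity of the lump is $2P_1/N$.

A set $\mathcal G\subset H^1\times X$ is *orbitally stable* if, for every $\varepsilon>0$, all data sufficiently close to $\mathcal G$ give global solutions that stay within $\varepsilon$ of it. By (4), the admissible perturbations include all small $H^1$ perturbations of both modes.

**Theorem 3.** *Let $0<U<c$ and $N=N_*(U)$. Assume that*
$$M^2\Lambda\ge3\qquad\text{or}\qquad\gamma\ge2.$$
*For every sufficiently small $p>0$, there is a nonempty, orbitally stable set $\mathcal G_p$ of profiles of dragless solutions, compact modulo translations. They have norm $N$, momentum $NU/2+p$ and velocities $U+O(p)$.*

For every $\gamma>0$, the first condition holds near the speed of sound. For $\gamma=1$, it holds when $U\ge0.71$. For $\gamma\geq2$, Lemma 2 shows that every norm $0<N<N_0$ is covered.

We use the method of Cazenave and Lions [18] near a local energy minimum. Given $u$ with norm $N$, put $A=e^{-iP_1y/N}u$. If $P=NU/2+p$, then $E-UP+NU^2/4$ equals
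$$F_p(A,w)=T(A)+\int\big(-\tfrac12\rho^2+\tfrac13\rho^3+\gamma\rho n\big)+S_U(w)+\frac{(p-P_2(w))^2}N.\tag{14}$$
We minimize $F_p$ on
$$\mathcal O=\{(A,w):\ N(A)=N,\ T(A)\le R^2,\ \|w\|_X\le R\},$$
with $R$ small and independent of $p$. The main estimate is the following.

**Lemma 3.** *Under the hypotheses of Theorem 3, there are $R,c_0>0$ such that $F_0\ge c_0(T(A)+\|w\|_X^2)^2$ on $\mathcal O$.*

*Proof.* Otherwise there is a sequence along which $T+\|w\|_X^2\to0$ and $F_0\le o((T+\|w\|_X^2)^2)$. We omit its index.

Near zero, $F_0(A,\cdot)$ is uniformly convex. Its minimizer is $\tilde w=w_{U'}(\rho)$, with $U'=U-2P_2(\tilde w)/N$. By (7), $\|\tilde w\|_X^2\le C\|\rho\|^2\le CT$. Moreover,
$$F_0(A,w)\ge F_0(A,\tilde w)+c_1\|w-\tilde w\|_X^2,\qquad (T+\|w\|_X^2)^2\le CT^2+C\|w-\tilde w\|_X^4.$$
We may therefore assume that $w=\tilde w$ and $F_0\le o(T^2)$.

By Lemma 1, $\sigma\to\sigma_0$ uniformly and
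$$S_U=\int\Big[\frac{|\nabla n|^2}{4\sigma}+\sigma|\nabla\vartheta|^2-Ug\cdot\nabla\vartheta+\frac{n^2}4+\frac{n^3}3\Big].$$
Pointwise,
$$\sigma|\nabla\vartheta|^2-Ug\cdot\nabla\vartheta\ge-\frac{U^2|g|^2}{4\sigma}=-\frac{M^2}4|g|^2\Big(1-\frac n\sigma\Big).$$
Completing the square in $\hat n$ and dropping $\int\rho^3/3$ gives
$$F_0\ge[T-Q_U(A)]+\frac14\int m^{-1}|\hat n+2\gamma m\hat\rho|^2+\frac D3,\tag{15}$$
where
$$D=\int\Big[\frac{3|\nabla n|^2}{4\sigma}+n^3+\frac{3M^2n|g|^2}{4\sigma}\Big]+\frac{3P_2^2}N.$$
Apply Cauchy–Schwarz and (7) to the cubic terms, using $\|\nabla g\|\le\|\nabla n\|$. With (5) for $P_2$, we find
$$
\begin{aligned}
D\ge{}&(1-o(1))\|\nabla n\|^2-(K+o(1))\|n\|\big(\|n\|+M^2\|g\|\big)\|\nabla n\|\\
&+\frac{M^2\|g\|^4}N-o(T^2).
\end{aligned}\tag{16}
$$
In particular, $D\ge\frac12\|\nabla n\|^2-CT^2$.

The first two terms of (15) are nonnegative, the first because $N=N_*(U)$. Consequently,
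$$T-Q_U=O(T^2),\quad\|\hat n+2\gamma m\hat\rho\|=O(T),\quad\|\nabla n\|=O(T),\quad D\le o(T^2).$$
So the sequence is minimizing for (6), and $\|n\|^2$ is comparable to $T$. Along a subsequence,
$$\frac{\|\nabla n\|}{K\|n\|^2}\to Y,\qquad\frac{\|g\|^2}{\|n\|^2}\to r\in\Big[\frac1{1+\delta},1\Big],$$
where we used (8). Divide (16) by $K^2\|n\|^4$ and use $N_T/N\ge\Lambda$. This gives
$$Y^2-(1+M^2\sqrt r)\,Y+\tfrac12\Lambda M^2r^2\le0.\tag{17}$$
We show that (17) is impossible.

*Case $M^2\Lambda\ge3$.* The function $(1+M^2\sqrt r)/r$ decreases with $r$. At $r=1/(1+\delta)$ it equals $t^2+2t^3-t^5$, with $t=\sqrt{1+\delta}\in[1,\sqrt2]$. This polynomial is concave on that interval, and its tangent at $t=1.23$ bounds it by $2.44<\sqrt6$. The quadratic in (17) therefore has negative discriminant.

*Case $\gamma\ge2$ and $M^2\Lambda<3$.* Now $\Lambda\ge9$, $M^2<1/3$ and $\delta>0.8$. We bound $Y$ from below by the Fourier argument for Nash's inequality [19]. Since $|\hat\rho|\le N/2\pi$, uniformly in $\kappa>0$ we have
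$$\|n\|^2-\frac{\|\nabla n\|^2}{\kappa^2}\le\int_{|k|<\kappa}\Big(1-\frac{|k|^2}{\kappa^2}\Big)|\hat n|^2\le\frac{\gamma^2N^2\langle m^2\rangle\kappa^2}{2\pi}+o(\|n\|^2).$$
Optimizing in $\kappa$, and using $N\le N_T/\Lambda$ and $N_T\le4\pi$, gives
$$Y\ge\frac{\sqrt{\pi N_T}}{2\gamma N\sqrt{\langle m^2\rangle}}\ge\frac{\delta+2\gamma^2}{4\gamma}\sqrt{\frac{2\delta}{1+\delta^2}}>1.1\times0.98>1.$$
If $Y>3/2$, then $Y>1+M^2\sqrt r$ and (17) fails. If $1<Y\le3/2$, its left side equals
$$Y(Y-1)+M^2\sqrt r\,\big(\tfrac12\Lambda r^{3/2}-Y\big).$$
This is positive, because $\frac12\Lambda r^{3/2}\ge\frac92\,2^{-3/2}>\frac32$. ∎

*Proof of Theorem 3.*

**Step 1: trapping and binding.** We have $F_p=F_0-2pP_2/N+p^2/N$ and $|P_2|\le C\|w\|_X^2$. Lemma 3 therefore gives, on $\mathcal O$,
$$F_p\le2p^2/N\quad\Longrightarrow\quad T(A)+\|w\|_X^2\le Cp.\tag{18}$$
For small $p$, such states are separated from the boundary of $\mathcal O$.

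Next take $B$ with $N(B)=N$, $T(B)=1$ and $Q_U(B)\ge1-\varepsilon$. Put $A_s=\sqrt s\,B(\sqrt s\,\cdot)$ and $w_s=w_U(|A_s|^2)$. By (5) and (8), $P_2(w_s)\ge c_1s$ for small $s$, with $c_1>0$ independent of small $\varepsilon$. Thus, as $s\to0$,
$$F_p(A_s,w_s)\le p^2/N+s(\varepsilon-2c_1p/N)+o(s).$$
Choosing $\varepsilon<2c_1p/N$ shows that
$$F_*:=\inf_{\mathcal O}F_p<p^2/N.\tag{19}$$

**Step 2: compactness of minimizing sequences.** Let $(A_j,w_j)$ be minimizing. By (18) and Ekeland's principle [16], we may change it by $o(1)$ so that it is asymptotically critical under the constraint $N(A)=N$. Pass to a subsequence along which
$$U+2(p-P_2(w_j))/N\to U'=U+O(p),\qquad T(A_j)\to\tau\le Cp.$$
Uniform convexity gives $w_j-w_{U'}(\rho_j)\to0$. Also, $A_j$ solves (2) up to $o(1)$ in $H^{-1}$. Testing with $A_j$ shows that the multipliers are bounded, so we may take them to converge to some $\lambda$.

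If $\tau=0$, then $\rho_j\to0$ in $L^2$, $w_j\to0$ and $F_p\to p^2/N$. This contradicts (19), so $\tau>0$.

Let $\tilde Q$ be $Q_{U'}$ with $m$ replaced by $\tilde m$. For every $A\in H^1$,
$$\tilde Q(A)\le(1+Cp)\,N(A)T(A)/N.\tag{20}$$
From (19), (5) and $|P_2(w_j)|\le C\tau+o(1)$, we get
$$T(A_j)-\tilde Q(A_j)\le C\sqrt p\,\tau+o(1).$$
Together with (20), this gives $\tilde Q(A_j)=\tau(1+O(\sqrt p))$ for large $j$. Testing (2) with $A_j$ then yields
$$\lambda N=\tau\,(1+O(\sqrt p))>0.\tag{21}$$

In particular, $A_j$ does not tend to zero in $L^4$. After translations, a subsequence satisfies $A_j\rightharpoonup A\neq0$. By Lemma 1, $A$ and $w=w_{U'}(|A|^2)$ solve (2) and (3) with velocity $U'$.

Put $\nu=N(A)/N$ and $t=T(A)/\tau$, both in $(0,1]$. Test (2) with $A$, and use (5), (20), (21) and $\|\rho\|^2\le C\nu t\tau$. This gives $t+\nu\le2\nu t+C\sqrt p\,\nu$, that is,
$$t(1-\nu)+\nu(1-t)\le C\sqrt p\,\nu.$$
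Hence $1-t=O(\sqrt p)$, and then $1-\nu=O(\sqrt p)$. The remainder $B_j=A_j-A$ therefore has $N(B_j)\le C\sqrt p$ for large $j$.

Subtract the equations for $A_j$ and $A$, and test with $B_j$. We have $AB_j\to0$ and $|B_j|^2\rightharpoonup0$ in $L^2$. Discarding the defocusing term, we obtain
$$T(B_j)+\lambda N(B_j)\le\big\|\rho_j-\rho-\gamma(n_j-n)\big\|\,\|B_j\|_4^2+o(1).$$
Lemma 1 gives $\|n_j-n\|\le C\|\rho_j-\rho\|+o(1)$, and $\|\rho_j-\rho\|=\|B_j\|_4^2+o(1)$. By (7), the right side is at most
$$CN(B_j)T(B_j)+o(1)\le C\sqrt p\,T(B_j)+o(1).$$
For small $p$, it follows that $A_j\to A$ in $H^1$ and $w_j\to w$ in $X$.

Thus minimizers exist, form a compact set modulo translations, and solve (2) and (3). Each has ${\rm Im}\int\bar A\,\partial_yA=0$, since otherwise a boost of $A$ would lower $F_p$. Let $\mathcal G_p$ be the set of corresponding pairs $(e^{iU'y/2}A,w)$. Their total momentum is $NU'/2+P_2=NU/2+p$.

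**Step 3: evolution.** Given data $(u_0,w_0)$, write $v=v_0+f$, with $v_0=\sqrt{\sigma_0}e^{i\theta_0}$ and $f(0)\in H^1$. Then $(u,f)$ obeys a Schrödinger system with source $\nabla^2v_0\in\bigcap_sH^s$. Its nonlinearity is polynomial, vanishes at zero, and has smooth coefficients with bounded derivatives.

In two dimensions this system is $H^1$-subcritical, so the standard Strichartz theory applies [20]. It gives a maximal solution continuous in $H^1$, which can end only if that norm diverges. The solution conserves $N$, $E$ and
$$P_1+{\rm Im}\int\big(2\bar f\,\partial_yv_0+\bar f\,\partial_yf\big).$$
By (4), the last integral has the same differential as $P_2$.

For small $w$, the derivative in (4) has a bounded inverse and is uniformly Lipschitz. The inverse function theorem therefore applies with a uniform radius. It lifts the solution continuously to $v(z)=v[w(z)]$ as long as $\|w(z)\|_X\le R$, and $P_1+P_2$ is conserved along this lift.

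While $w$ is small and $u$ is bounded in $H^1$, both $\nabla f$ and $(W'+\gamma\rho)v$ are bounded in $L^2$. The equation then lets $\|f\|$ grow at most linearly, so there is no blow-up.

Now take data approaching $\mathcal G_p$. At each $z$, remove the mean boost from $u$ and rescale its amplitude to norm $N$, obtaining $A(z)$. Conservation and (14) give
$$F_p(A(z),w(z))=F_*+o(1),$$
uniformly as long as the pair lies in $\mathcal O$. By (18), it cannot reach the boundary, so these solutions are global.

Evaluated at any sequence of values of $z$, the solutions form a minimizing sequence. By Step 2, a subsequence converges to a minimizer modulo translations. Conservation of $P$ makes the removed boosts converge to the corresponding $U'/2$. Hence the distance to $\mathcal G_p$ tends to zero uniformly in $z$. ∎

In particular, a slightly perturbed lump has mean velocity $U+O(p)$ for all $z$.

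## VI. Conclusions

We have determined the range of D'Alembert's paradox for the system (1). Dragless solutions exist at every subsonic velocity for all $\gamma>0$. For $\gamma\ge1/7$, none exists at or above the speed of sound. For $\gamma=1$, the range is exactly $|U|<\sqrt3/2$, about five times the largest velocity shown in [3].

The fast solutions arise because motion strengthens the attraction mediated by the liquid. The critical norm $N_*(U)$ consequently falls to zero at the speed of sound. Stable dragless motion occurs arbitrarily close to that speed for every repulsive coupling. For $\gamma\ge2$, it occurs at every norm below $N_0$ and at a dense set of subsonic velocities.

The lumps constructed here are wide and of small amplitude, so our results are compatible with a lower limiting velocity on the flat-top branch of [3]. We have not computed that velocity or the drag law beyond it. Nonexistence for $\gamma<1/7$, and stability when $\gamma<2$ and $M^2\Lambda<3$, also remain open.
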